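\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[tw]{Remark}
\newcommand{\io}{\operatorname{io}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of two complementation theorems for compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalenda and Kubi\'s describing the order preserving surjections between compact lines which admit an averaging operator. It yields their upper estimate of the norm and an optimal lower estimate. We also give a direct proof of their characterization of the compact lines $K$ for which $C(K)$ has the separable complementation property.
\end{abstract}

\maketitle

\section{Introduction: averaging operators and separable complementation}

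By a \emph{compact line} we mean a nonempty linearly ordered set which is compact in its order topology. We reprove two theorems of Kalenda and Kubi\'s \cite{KK} on projections in spaces of continuous functions on such lines. First we collect the notions needed to state them. Scalars may be real or complex.

Let $q\colon K\to L$ be a continuous order preserving surjection between compact lines, and put $q^*g=g\circ q$ for $g\in C(L)$. An \emph{averaging operator} for $q$ is a bounded linear map $T\colon C(K)\to C(L)$ with $Tq^*g=g$ for all $g\in C(L)$. The formula $P=q^*T$ gives a norm preserving bijection between averaging operators and projections of $C(K)$ onto $q^*C(L)$. An operator is \emph{regular} if it is positive and maps $1$ to $1$.

A point $p$ is a \emph{left limit} of a set $A$ if it lies in the closure of $A\cap(\leftarrow,p)$. Right limits are defined symmetrically, and a \emph{two-sided limit} is both. The two-sided limits of $L$ are its \emph{internal} points. We write $q^{-1}(p)=[p^-,p^+]$ and
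$$Q=\{p\in L: p\text{ is internal and }p^-<p^+\}.$$
Put $Q_{-1}=L$ and
$$Q_k=\{p\in Q: p\text{ is a two-sided limit of }Q_{k-1}\}\qquad(k\ge0).$$
Then $Q=Q_0\supseteq Q_1\supseteq\cdots$. The \emph{internal order} of $Q$, as defined in \cite{KK}, is $\io(Q)=\sup\{k\ge-1: Q_k\ne\emptyset\}$.

\begin{tw}\label{main}
Let $q\colon K\to L$ and $Q$ be as above.
\begin{enumerate}
\item The space $q^*C(L)$ is $1$-complemented in $C(K)$ exactly when $Q=\emptyset$. If so, $q$ has a continuous right inverse and a regular averaging operator.
\item The space $q^*C(L)$ is complemented in $C(K)$ exactly when $\io(Q)<\infty$. For every integer $n\ge-1$:
\begin{itemize}
\item[(a)] if $\io(Q)\ge n$, every projection onto $q^*C(L)$ has norm at least $n+2$;
\item[(b)] if $\io(Q)\le n$, some projection onto $q^*C(L)$ has norm at most $2n+3$.
\end{itemize}
\end{enumerate}
\end{tw}

This is \cite[Lemma 2.7]{KK}, except that the bound in (a) given there is $2+\lceil\frac{n-1}2\rceil$, which is smaller for $n\ge1$.

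The proof of (a) in \cite{KK}, which refines \cite[Lemma 4.1]{Kub}, splits $Q$ into two parts, applies a lemma on the internal order of a union, and builds a test function with prescribed jumps. We replace all of this by one induction, which adds disjointly supported positive functions. The principle that each derivation forces an increase of the norm is classical; see Amir \cite{Amir}, Isbell and Semadeni \cite{IS}, Pe\l czy\'nski \cite{Pel} and especially Ditor \cite{Ditor}, who treats arbitrary compact spaces. The bound $n+2$ should be regarded as an instance of that principle.

For (b) we keep from \cite{KK} the idea of absorbing each jump in a free interval on one side of it. The operator is now given by one formula on all of $C(K)$. No dense subspace, disjoint family of intervals or case analysis of the norm is needed, and the right inverse in (1) comes out of the same construction.

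A Banach space $E$ has the \emph{separable complementation property} (SCP) if each countable $S\subseteq E$ lies in the range of a projection $P$ with separable range. It has the \emph{controlled} SCP if, given also a countable $M\subseteq E^*$, one can arrange that $M\subseteq\im P^*$. The word \emph{regular} is added when $P$ can be chosen regular. A compact space is \emph{$\aleph_0$-monolithic} if its countable subsets have metrizable closures. The second result is \cite[Theorem 1.6]{KK}.

\begin{tw}\label{scp}
For a compact line $K$ the following are equivalent:
\begin{enumerate}
\item[(a)] the regular controlled SCP of $C(K)$;
\item[(b)] the controlled SCP of $C(K)$;
\item[(c)] the SCP of $C(K)$;
\item[(d)] $\aleph_0$-monolithicity of $K$.
\end{enumerate}
\end{tw}

In \cite{KK} the implication (c)$\Rightarrow$(d) is obtained by finding a double arrow line in $K$ and using weakly compactly generated spaces. It also follows from Sobczyk's theorem and a result of Correa and Tausk \cite[Theorem 2.2]{CT1}, whose proof again passes through double arrow lines. The proof in Section~\ref{sec-scp} is a direct counting argument.

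Throughout, we rely only on textbook facts: Urysohn's lemma, basic properties of Radon measures, and the usual metrizability criteria for compact spaces.

\section{Averaging operators for compact lines}

Given points $a<b$ of a compact line, a \emph{step over $[a,b]$} is a continuous function into $[0,1]$ which is $0$ on $(\leftarrow,a]$ and $1$ on $[b,\to)$. Steps exist by Urysohn's lemma. Let $X$ be a closed set containing both endpoints of the line. A \emph{gap} of $X$ is a pair $a<b$ of consecutive points of $X$. The corresponding intervals $(a,b)$, some of which may be empty, are pairwise disjoint and cover the complement of $X$.

We start with the lower estimate.

\begin{lm}\label{lower}
Let $T$ be an averaging operator for $q$, let $k\ge-1$ and $\eps>0$, and let $U\subseteq L$ be an open set meeting $Q_k$. Then there are a continuous $f\colon K\to[0,1]$ vanishing outside $q^{-1}(U)$ and a point $y\in U$ such that
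$$\re Tf(y)>\frac{k+3}2-\eps.$$
\end{lm}

\begin{proof}
We use induction on $k$. Take $p\in U\cap Q_k$ and a continuous $g\colon L\to[0,1]$ which vanishes outside $U$ and has $g(p)=1$. For $k=-1$, take $f=q^*g$ and $y=p$.

Let $k\ge0$ and let $u$ be a step over $[p^-,p^+]$. The functions $u\cdot q^*g$ and $(1-u)\cdot q^*g$ add up to $q^*g$, so one of them, say $h$, satisfies $\re Th(p)\ge\frac12$. This $h$ vanishes on $q^{-1}(H)$, where $H$ is one of the half-lines $(\leftarrow,p)$ and $(p,\to)$. As $p$ is a two-sided limit of $Q_{k-1}$, the open set
$$W=\{y\in U\cap H:\re Th(y)>\tfrac12-\tfrac\eps2\}$$
meets $Q_{k-1}$. The induction hypothesis gives a continuous $h'\colon K\to[0,1]$ vanishing outside $q^{-1}(W)$ and a point $y\in W$ with $\re Th'(y)>\frac{k+2}2-\frac\eps2$. Since $hh'=0$, the function $f=h+h'$ takes values in $[0,1]$, and $f$ and $y$ are as required.
\end{proof}

The next observation is the standard substitute for uniform continuity. It will be used in both sections.

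\begin{lm}\label{osc}
For $f\in C(K)$ and $\eps>0$ there is a finite set $F(f,\eps)\subseteq K$ such that every point of $K$ lies in a closed interval which has its ends in $F(f,\eps)$ and on which $f$ oscillates by less than $\eps$.
\end{lm}

\begin{proof}
Every point has a neighborhood which is a closed interval on which $f$ oscillates by less than $\eps$. Cover $K$ by finitely many of these and collect their ends.
\end{proof}

For the upper estimate we compose $f$ with a possibly discontinuous right inverse of $q$ and subtract the resulting jumps.

\begin{lm}\label{upper}
If $n\ge-1$ and $Q_{n+1}=\emptyset$, then $q$ has an averaging operator of norm at most $2n+3$. If $Q=\emptyset$, then $q$ has a continuous right inverse.
\end{lm}

\begin{proof}
Every map $s\colon L\to K$ with $q\circ s=\operatorname{id}_L$ satisfies
\begin{equation}\label{limits}
\lim_{y\nearrow p}s(y)=p^-,\qquad \lim_{y\searrow p}s(y)=p^+
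\end{equation}
whenever $p$ is a limit of $L$ from the side in question. Indeed, if $x<p^-$, then $q(x)<p$, and $x<s(y)<p^-$ for all $y\in(q(x),p)$; the other side is symmetric. For $p\notin Q$, put $s(p)=p^-$ if $p$ is a left limit of $L$, and $s(p)=p^+$ otherwise. By \eqref{limits}, $s$ is continuous at every point outside $Q$, however we choose its values on $Q$. This proves the second assertion.

For $0\le k\le n$ let $X_k=\overline{Q_k}\cup\{\min L,\max L\}$, and fix a step over each gap of $X_k$. A point $p\in Q_k\setminus Q_{k+1}$ is internal but is not a two-sided limit of $Q_k$, so it is an end of a gap of $X_k$. Choose one such gap, and let $u$ be its step. Define $s(p)$, $t(p)$ and $w_p\colon L\to[0,1]$ by
\begin{alignat*}{4}
s(p)&=p^+,\quad& t(p)&=p^-,\quad& w_p&=u\,\chi_{(\leftarrow,p)}&\quad&\text{if the gap is left of }p,\\
s(p)&=p^-,& t(p)&=p^+,& w_p&=(1-u)\,\chi_{(p,\to)}&&\text{if the gap is right of }p.
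\end{alignat*}
The function $w_p$ vanishes outside the open gap, is continuous except at $p$, and tends to $1$ at $p$ from the side of the gap. Inside a gap of $X_k$, only the two ends can contribute to $\sum_{p\in Q_k\setminus Q_{k+1}}w_p$, and they contribute at most $u+(1-u)=1$. Hence
\begin{equation}\label{sum}
\sum_{p\in Q}w_p\le n+1.
\end{equation}

For $f\in C(K)$ put $j_p(f)=f(t(p))-f(s(p))$ and
\begin{equation}\label{formula}
Tf=f\circ s-\sum_{p\in Q}j_p(f)\,w_p.
\end{equation}
Clearly $T$ is linear and $Tq^*g=g$. By \eqref{sum}, $|Tf|\le\|f\|+2(n+1)\|f\|$. It remains to show that $Tf$ is continuous.

If $[p^-,p^+]$ misses $F(f,\eps)$, then it lies inside one of the intervals of Lemma~\ref{osc}. So $|j_p(f)|<\eps$ for all but finitely many $p$, and by \eqref{sum} the sum in \eqref{formula} converges uniformly. Fix $y\in L$. If $y\notin Q$, all terms in \eqref{formula} are continuous at $y$. If $y\in Q$, the terms with $p\ne y$ are continuous at $y$. So is $f\circ s-j_y(f)w_y$, because by \eqref{limits} both of its one-sided limits at $y$ equal its value $f(s(y))$. In either case $Tf$ is continuous at $y$.
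\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\io(Q)\ge n$ and let $T$ be an averaging operator. Apply Lemma~\ref{lower} with $U=L$ and $k=n$. Since $\|2f-1\|\le1$ and $T1=1$, we get
$$\|T\|\ge\re T(2f-1)(y)>n+2-2\eps$$
for every $\eps>0$. This is 2(a). In particular, there is no projection if $\io(Q)=\infty$, and none of norm one if $Q\ne\emptyset$. Lemma~\ref{upper} gives 2(b). If $Q=\emptyset$, it also gives a continuous right inverse $s$, and $f\mapsto f\circ s$ is then a regular averaging operator.
\end{proof}

\begin{rem}
The constant $n+2$ cannot be increased. Suppose that $\io(Q)=n\ge0$ and that, for each $k$, the points of $Q_k\setminus Q_{k+1}$ are isolated in $Q_k$. Then \eqref{formula} can be formed with all gaps chosen on the left, and also with all gaps chosen on the right, using the same steps. The two families of functions $w_p$ together still satisfy \eqref{sum}, so the mean of the two operators has norm at most $1+(n+1)$.

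To obtain such a set $Q\subseteq(0,1)$, start with a singleton and repeat the following $n$ times: take a new point together with affine copies of the previous set, placed in disjoint intervals converging to that point from both sides. Then let $L=[0,1]$ and let $K$ arise by doubling the points of $Q$.
\end{rem}

\section{Separable complementation for compact lines}\label{sec-scp}

The projection in the next lemma comes from the extension operator of Heath and Lutzer \cite{HL}, in the form given in \cite[Lemma 4.2]{Kub}. We use it as in \cite[Lemma 2.3]{KK}, but list the required countable set explicitly.

\begin{lm}\label{positive}
If a compact line $K$ is $\aleph_0$-monolithic, then $C(K)$ has the regular controlled SCP.
\end{lm}

\begin{proof}
Let $S\subseteq C(K)$ and $M\subseteq C(K)^*$ be countable. Let $X$ be the closure of the countable set consisting of the endpoints of $K$, the points of $F(f,1/m)$ for $f\in S$ and $m\ge1$, and the quantiles
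$$x_{\mu,r}=\inf\{x\in K:|\mu|((\leftarrow,x])\ge r\}\qquad(\mu\in M,\ r\in\mathbb Q,\ 0<r<\|\mu\|).$$
Then $X$ is metrizable. If $\mu\in M$ and $|\mu|([a,b])>0$, choose a rational $r$ strictly between $|\mu|((\leftarrow,a))$ and $|\mu|((\leftarrow,b])$; then $x_{\mu,r}\in[a,b]$. Thus closed intervals missing $X$ are $|\mu|$-null. Finitely many of them cover any compact subset of $K\setminus X$, so $|\mu|(K\setminus X)=0$ by regularity.

Fix a step $u_{ab}$ over each gap $a<b$ of $X$. For $f\in C(K)$ define
$$Pf=f\ \text{ on }X,\qquad Pf=(1-u_{ab})f(a)+u_{ab}f(b)\ \text{ on }[a,b].$$
Right continuity of $Pf$ is clear at $\max K$ and on each $[a,b)$. Any other point $x$ is a right limit of $X$ and belongs to $X$. For $x'\in X$ with $x'>x$, the values of $Pf$ on $[x,x']$ lie in the convex hull of $f([x,x'])$, which gives right continuity at $x$. Left continuity is symmetric.

So $P$ is a regular projection. Restriction embeds its range isometrically into the separable space $C(X)$. Each $\mu\in M$ is carried by $X$, so $P^*\mu=\mu$. Finally, let $f\in S$ and let $a<b$ be a gap containing a point $x\in(a,b)$. Any closed interval with ends in $X$ which contains $x$ contains $[a,b]$. By Lemma~\ref{osc}, $f$ is therefore constant on $[a,b]$. Hence $Pf=f$.
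\end{proof}

In the converse we discard the countably many intervals charged by a given sequence of measures. Correa and Tausk use this device for $c_0$-valued operators in \cite[Lemma 3.2]{CT1} and \cite[Proposition 2.5]{CT2}.

\begin{lm}\label{negative}
If $K$ is a compact line and $C(K)$ has the SCP, then $K$ is $\aleph_0$-monolithic.
\end{lm}

\begin{proof}
Let $D\subseteq K$ be countable and let $X=\overline D$. We may assume that $D$ contains the endpoints of $K$. Fix a step $u_{ab}$ for each pair $a<b$ in $K$. Take a projection $P$ with separable range which fixes $u_{de}$ for all $d<e$ in $D$. The measures $\mu_z=\delta_z-P^*\delta_z$, $z\in D$, annihilate these steps.

We claim that $X$ has only countably many gaps. Discard the countably many gaps with an end in $D$. For the remaining gaps the intervals $[a,b]$ are pairwise disjoint, since a common end would be isolated in $X$ and so belong to $D$. Discard also those, again countably many, for which $|\mu_z|([a,b])>0$ for some $z\in D$.

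Let $a<b$ be one of the gaps left. As $a,b\in\overline D\setminus D$ and $D$ is countable, there are sequences $d_m\nearrow a$ and $e_m\searrow b$ in $D$. Then $u_{d_me_m}\to u_{ab}$ pointwise outside $[a,b]$. By dominated convergence, $\mu_z(u_{ab})=0$ for all $z\in D$. This says that $u_{ab}=Pu_{ab}$ on $D$, hence on $X$. The restrictions of these steps to $X$ thus lie in the separable space $\{h|_X:h\in\im P\}$. They are distinct characteristic functions, so their mutual distances are $1$, and there are only countably many of them. The claim follows.

Now let $x<y$ in $X$. If $[x,y]\cap X$ is finite, it contains both ends of a gap; otherwise it contains two points of $D$. So the steps over the gaps and the steps $u_{de}$ with $d,e\in D$ form a countable family separating the points of $X$. Thus $X$ is metrizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scp}]
The definitions give (a)$\Rightarrow$(b)$\Rightarrow$(c). Lemma~\ref{negative} gives (c)$\Rightarrow$(d), and Lemma~\ref{positive} gives (d)$\Rightarrow$(a).
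\end{proof}

\end{document}
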